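\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\sq}{\mathbin{\scriptscriptstyle\square}}
\newcommand{\wot}{\mathbin{\widehat{\otimes}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bg}{\breve{\Gamma}}

\begin{document}
\title{Fourier Spaces as Preduals: a Short Proof of Stokke's Representation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To a completely contractive right action $Q$ of a completely contractive Banach algebra $A$ on an operator space $X$, Stokke attached a space $\cF_Q(A^*)$ of coefficient functionals. He proved that its dual is an algebra under an Arens product, and that it is the only operator homogeneous left dual Banach algebra over $A$ to which the dual action on $X^*$ extends as a weak$^*$-continuous complete isometry into $CB(X^*)$. We give a short proof that begins with the weak$^*$-closure of the image of $A$ in $CB(X^*)$ and obtains $\cF_Q(A^*)$ as its predual. The argument also gives Stokke's minimality theorem, his Gelfand-type representation theorem, and the versions for Eberlein spaces and for Banach modules.

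\smallskip
\noindent\emph{Primary MSC codes:} 47L10, 47L25, 46H15, 46H25, 43A30
\end{abstract}

\section{Introduction}

For a locally compact group $G$, the algebras $M(G)$, $LUC(G)^*$ and $VN(G)$ are the duals of three subspaces of $L^1(G)^*$, namely $C_0(G)$, $LUC(G)$ and the Fourier algebra $A(G)$. In each case the product arises from convolution by the construction of Arens \cite{Are}. The first two subspaces are closed; the representations of the duals of such spaces are studied in \cite{FNM,Sto15}. The third has a norm of its own, as do Arsac's coefficient spaces \cite{Ars} and the homogeneous spaces of Spronk and Stokke \cite{SS}.

Stokke \cite{Sto} brought these examples together under the name of homogeneous left dual Banach algebras (HLDBAs) over a Banach algebra $A$. His main theorem concerns a completely contractive action $Q:X\times A\to X$, the dual representation $\Gamma_Q:A\to CB(X^*)$, and the operator Fourier space $\cF_Q(A^*)$, which is the image of $X^*\wot X$ in $A^*$ with its quotient structure. It has three parts \cite[Theorems 4.1, 4.2 and 4.6]{Sto}:
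\begin{itemize}
\item[(a)] $\cF_Q(A^*)$ is an operator left introverted homogeneous subspace of $A^*$, so its dual has an Arens product;
\item[(b)] $\Gamma_Q$ extends to a weak$^*$-continuous completely isometric algebra isomorphism of $\cF_Q(A^*)^*$ onto the weak$^*$-closure $M_Q$ of $\Gamma_Q(A)$;
\item[(c)] $\cF_Q(A^*)^*$ is the least operator HLDBA with a weak$^*$-continuous completely contractive extension of $\Gamma_Q$, and the only one with a completely isometric such extension.
\end{itemize}

The longest step in \cite{Sto} is (a). There $X^*\wot X$ and its quotient are made into operator bimodules, and an action of $\cF_Q(A^*)^*$ on $X^*$ is constructed and tensored with the identity of $X$. The matrix estimates are then obtained by lifting to the triple product $\cF_Q(A^*)^*\wot X^*\wot X$, using associativity and functoriality of $\wot$. Minimality is deduced from a separate Gelfand-type theorem \cite[Theorem 3.4]{Sto} and the order correspondence that comes with it.

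We start instead from $M_Q$, where the product and its matrix estimates are those of composition of operators. By the bipolar theorem, $\cF_Q(A^*)$ is the space of weak$^*$-continuous functionals on $M_Q$. If $\phi$ is such a functional, then so are
\[
S\mapsto\pair{\Gamma_Q(a)S}{\phi}\qquad\text{and}\qquad S\mapsto\pair{ST}{\phi},
\]
and these turn out to be exactly the functionals $\phi\cdot a$ and $T\sq\phi$ that (a) asks about. This proves (a) and (b) together. Minimality says only that a weak$^*$-continuous extension of $\Gamma_Q$ takes its values in $M_Q$. None of the tensor constructions above is needed: $X^*\wot X$ serves only as a predual of $CB(X^*)$. The Gelfand-type theorem is no longer a separate step, since it is another case of the same proposition.

The ingredients are known, and our contribution is this route through them. The closest precursor of Stokke's theorem is \cite[Section 2.4]{SS}, on semigroups of Hilbert space contractions. There the dual of a coefficient space is identified with a weak$^*$-closed operator algebra, in the tradition of \cite{Ars}. That $M_Q$ is an algebra is the enveloping semigroup argument of Ellis \cite{Ell}; see \cite{Kre} for its operator form, due to Witz and K\"ohler. Stokke uses that argument for subdirect products. Embedding a predual in $A^*$ and transporting its module actions is the idea of \cite[Theorem 3.3]{Sto15} and \cite[Theorem 3.4]{Sto}. The closed range argument for uniqueness is also taken from \cite{Sto}, and the passage to the norm closure in Theorem \ref{eberlein}(a) follows \cite[Proposition 2.2]{SS}. We prove all of these steps here, assuming only textbook duality theory.

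Section 2 lists the duality facts, Section 3 contains the definitions and the proposition just mentioned, and Section 4.1 proves the main theorem. Sections 4.2 and 4.3 treat its Eberlein space and Banach space forms, and Section 5 gives two examples.

\section{Preliminary facts on duality}

Operator spaces are complete, and ``c.c.'' means completely contractive. A bilinear map $m$ is c.c.\ if $\|[m(u_{ij},w_{kl})]\|\le\|u\|\|w\|$ for all square matrices $u=[u_{ij}]$ and $w=[w_{kl}]$. An algebra or module is c.c.\ if its multiplication is. Until Section 4.3, $A$ is a c.c.\ Banach algebra; no approximate identity is assumed. For $\phi\in A^*$ and $a,b\in A$ we put $\pair{\phi\cdot a}{b}=\pair{\phi}{ab}$.

We use the following standard facts, in which $V$ and $X$ are operator spaces.
\begin{itemize}
\item[(D1)] For square matrices $u$ over $V^*$ and $v$ over $V$, the norm of either one is the supremum of $\|[\pair{u_{ij}}{v_{kl}}]\|$ as the other ranges over matrices of all sizes with norm at most one. Hence adjoints of c.c.\ maps are c.c.\ \cite[Section 3.2]{ER}.
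\item[(D2)] If $N\subseteq V$ is a closed subspace, the adjoint of the quotient map is a completely isometric weak$^*$-homeomorphism of $(V/N)^*$ onto $N^\perp$ \cite[Section 4.2]{ER}.
\item[(D3)] The elementary tensors span a dense subspace of the operator space projective tensor product $X^*\wot X$, and $\pair{T}{x^*\otimes x}=\pair{Tx^*}{x}$ identifies $CB(X^*)$ completely isometrically with $(X^*\wot X)^*$ \cite[Corollary 7.1.5]{ER}.
\item[(D4)] A weak$^*$-continuous linear isometry between dual Banach spaces has weak$^*$-closed range \cite[Theorem VI.1.10]{Con}.
\end{itemize}

Call a scalar trilinear form $t$ c.c.\ if $\|[t(u_{ij},w_{kl},z_{pq})]\|\le\|u\|\|w\|\|z\|$ for all square matrices $u,w,z$. This property clearly survives composition with a c.c.\ linear map in any variable. The familiar rule for transposing bilinear maps takes the following form.

\begin{lem}\label{transpose}
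Let $m:U\times W\to Z$ be a bilinear map of operator spaces, and let $Z'$ be the dual, or an operator space predual, of $Z$. Then $m$ is c.c.\ if and only if the form $\pair{m(u,w)}{z}$ on $U\times W\times Z'$ is c.c. The latter condition does not depend on the order of the three variables.
\end{lem}

\begin{proof}
The equivalence is (D1) applied to $[m(u_{ij},w_{kl})]$. Reordering the variables conjugates the scalar matrix by a permutation matrix.
\end{proof}

\section{Introverted homogeneous spaces as preduals}

The next two definitions are those of \cite[Section 3]{Sto}, apart from the auxiliary word ``admissible''.

\begin{dfn}\label{introverted}
Let $\cS$ be a linear subspace of $A^*$ with an operator space structure of its own. It is an \emph{operator left introverted homogeneous subspace} if
\begin{itemize}
\item[(i)] the inclusion $\cS\to A^*$ is c.c.;
\item[(ii)] $(\phi,a)\mapsto\phi\cdot a$ is a c.c.\ map $\cS\times A\to\cS$;
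\item[(iii)] $(\nu,\phi)\mapsto\nu\sq\phi$ is a c.c.\ map $\cS^*\times\cS\to\cS$, where $\pair{\nu\sq\phi}{a}=\pair{\nu}{\phi\cdot a}$.
\end{itemize}
The \emph{Arens product} on $\cS^*$ and the map $\eta_\cS:A\to\cS^*$ are given by
\[
\pair{\mu\sq\nu}{\phi}=\pair{\mu}{\nu\sq\phi},\qquad \pair{\eta_\cS(a)}{\phi}=\pair{\phi}{a}.
\]
\end{dfn}

\begin{dfn}\label{hldba}
Let $\fB$ be a c.c.\ Banach algebra that is the dual of a specified operator space $\fB_*$, and let $\pi:A\to\fB$ be a c.c.\ homomorphism. The pair $(\fB,\pi)$ is \emph{admissible} if the maps
\[
\mu\mapsto\pi(a)\mu\qquad\text{and}\qquad\mu\mapsto\mu\nu\qquad(a\in A,\ \nu\in\fB)
\]
are weak$^*$-continuous. It is an \emph{operator HLDBA over $A$} if, in addition, $\pi(A)$ is weak$^*$-dense in $\fB$.
\end{dfn}

For operator HLDBAs, $(\fB,\pi)\le(\fA,\eta)$ means that $\Phi\circ\eta=\pi$ for some weak$^*$-continuous c.c.\ linear map $\Phi:\fA\to\fB$. The pairs are \emph{equivalent} if $\Phi$ is a surjective complete isometry. Such a map is always multiplicative: the identity $\Phi(\mu\nu)=\Phi(\mu)\Phi(\nu)$ holds on $\eta(A)$, and extends by weak$^*$-continuity first in $\nu$ and then in $\mu$.

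For an admissible pair $(\fB,\pi)$, define the \emph{coefficient map}
\[
P_\pi:\fB_*\to A^*,\qquad\pair{P_\pi v}{a}=\pair{\pi(a)}{v}.
\]

\begin{prop}\label{key}
Let $(\fB,\pi)$ be admissible, let $M$ be the weak$^*$-closure of $\pi(A)$, and give $\cS=P_\pi(\fB_*)$ the operator space structure of $\fB_*/\ker P_\pi$. Then $(M,\pi)$ is an operator HLDBA and $\cS$ is an operator left introverted homogeneous subspace of $A^*$. The adjoint of $P_\pi:\fB_*\to\cS$ is a completely isometric, weak$^*$-homeomorphic algebra isomorphism of $(\cS^*,\sq)$ onto $M$ that takes $\eta_\cS(a)$ to $\pi(a)$.
\end{prop}

\begin{proof}
The kernel of $P_\pi$ is the preannihilator of $\pi(A)$, so $(\ker P_\pi)^\perp=M$ by the bipolar theorem. Use (D2) to identify $\cS^*$ with $M$. Then $\pair{\pi(a)}{\phi}=\pair{\phi}{a}$ for $\phi\in\cS$; that is, $\eta_\cS=\pi$. As $\pi$ is c.c., (D1) gives condition (i) of Definition \ref{introverted}.

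By weak$^*$-continuity, $\pi(a)\pi(A)\subseteq M$ implies $\pi(a)M\subseteq M$. Thus $\pi(A)\nu\subseteq M$ for each $\nu\in M$, which in turn implies $M\nu\subseteq M$. So $M$ is a subalgebra of $\fB$, and $(M,\pi)$ is an operator HLDBA.

Let $\phi\in\cS$ and $a\in A$. The functional $\mu\mapsto\pair{\pi(a)\mu}{\phi}$ on $M=\cS^*$ is weak$^*$-continuous, so it is an element of $\cS$. Its value at $\pi(b)$ is $\pair{\phi}{ab}$, so this element is $\phi\cdot a$. Hence $\phi\cdot a\in\cS$ and
\begin{equation}\label{one}
\pair{\mu}{\phi\cdot a}=\pair{\pi(a)\mu}{\phi}\qquad(\mu\in M).
\end{equation}
Likewise, for $\nu\in M$ the functional $\mu\mapsto\pair{\mu\nu}{\phi}$ is an element of $\cS$. By \eqref{one}, its value at $\pi(b)$ is $\pair{\nu}{\phi\cdot b}$, so this element is $\nu\sq\phi$. Hence $\nu\sq\phi\in\cS$ and
\begin{equation}\label{two}
\pair{\mu}{\nu\sq\phi}=\pair{\mu\nu}{\phi}\qquad(\mu\in M).
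\end{equation}
Since $\pi$ and the product of $M$ are c.c., the right sides of \eqref{one} and \eqref{two} are c.c.\ trilinear forms. Lemma \ref{transpose} now gives conditions (ii) and (iii). Finally, \eqref{two} says that $\mu\sq\nu=\mu\nu$.
\end{proof}

The case $M=\fB$ gives the Gelfand-type theorem \cite[Theorem 3.4]{Sto}, which will not be needed later.

\begin{cor}
Each operator HLDBA $(\fA,\eta)$ is equivalent to $(\cS^*,\eta_\cS)$ for exactly one operator left introverted homogeneous subspace $\cS$ of $A^*$.
\end{cor}

\begin{proof}
By Proposition \ref{key}, $\cS=P_\eta(\fA_*)$ will do. If $\Phi:\fA\to\cT^*$ is an equivalence with $(\cT^*,\eta_\cT)$, its preadjoint $\Phi_*:\cT\to\fA_*$ is a surjective complete isometry, and
$\pair{P_\eta\Phi_*\phi}{a}=\pair{\Phi(\eta(a))}{\phi}=\pair{\phi}{a}$.
So $P_\eta=\Phi_*^{-1}$, and $\cT=\cS$ with the same matrix norms.
\end{proof}

\section{The Fourier and Eberlein spaces of a module}

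\subsection{The representation theorem for $\cF_Q(A^*)$}

Let $Q:X\times A\to X$, $(x,a)\mapsto x\cdot a$, be a c.c.\ right module action. The coefficient $x^*\cdot x\in A^*$ and the dual representation $\Gamma_Q$ of $A$ on $X^*$ are defined by
\[
\pair{x^*\cdot x}{a}=\pair{\Gamma_Q(a)x^*}{x}=\pair{x^*}{x\cdot a}.
\]

\begin{lem}\label{admissible}
With the predual $V=X^*\wot X$, the pair $(CB(X^*),\Gamma_Q)$ is admissible.
\end{lem}

\begin{proof}
By definition, the norm of a matrix $[T_{ij}]$ over $CB(X^*)$ is the supremum of $\|[T_{ij}y_{pq}]\|$ over matrices $y$ over $X^*$ with $\|y\|\le1$. Composition is therefore c.c., since
\[
\|[S_{ij}T_{kl}y_{pq}]\|\le\|S\|\,\|[T_{kl}y_{pq}]\|\le\|S\|\|T\|\|y\|.
\]
By Lemma \ref{transpose}, $(a,x^*)\mapsto\Gamma_Q(a)x^*$ is c.c., which means that the homomorphism $\Gamma_Q:A\to CB(X^*)$ is c.c. Next,
\[
\pair{\Gamma_Q(a)S}{x^*\otimes x}=\pair{S}{x^*\otimes(x\cdot a)},\qquad
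\pair{ST}{x^*\otimes x}=\pair{S}{(Tx^*)\otimes x}.
\]
So the adjoints of the bounded maps $S\mapsto\Gamma_Q(a)S$ and $S\mapsto ST$ send elementary tensors into $V$. As $V$ is norm closed in $V^{**}$, they send $V$ into $V$. Hence both maps are weak$^*$-continuous.
\end{proof}

The coefficient map $P=P_{\Gamma_Q}:X^*\wot X\to A^*$ sends $x^*\otimes x$ to $x^*\cdot x$. Its range, with the quotient operator space structure, is by definition Stokke's \emph{operator Fourier space} $\cF=\cF_Q(A^*)$. Write $\eta_Q$ for $\eta_\cF$, and $M_Q$ for the weak$^*$-closure of $\Gamma_Q(A)$. An \emph{extension of $\Gamma_Q$} to a pair $(\fA,\eta)$ is a weak$^*$-continuous linear map $\Theta:\fA\to CB(X^*)$ with $\Theta\circ\eta=\Gamma_Q$. We need not assume that $\Theta$ is multiplicative.

\begin{thm}[Stokke]\label{main}
Let $Q$ be a c.c.\ right action of $A$ on an operator space $X$.
\begin{itemize}
\item[(a)] $\cF$ is an operator left introverted homogeneous subspace of $A^*$, and $(\cF^*,\eta_Q)$ is an operator HLDBA under the Arens product.
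\item[(b)] The formula $\pair{\bg_Q(\mu)x^*}{x}=\pair{\mu}{x^*\cdot x}$ defines a completely isometric, weak$^*$-homeomorphic algebra isomorphism $\bg_Q$ of $\cF^*$ onto $M_Q$, and $\bg_Q\circ\eta_Q=\Gamma_Q$.
\item[(c)] If $\Gamma_Q$ has a c.c.\ extension $\Theta$ to an operator HLDBA $(\fA,\eta)$, then $(\cF^*,\eta_Q)\le(\fA,\eta)$. If $\Theta$ is completely isometric, the two pairs are equivalent.
\end{itemize}
\end{thm}

\begin{proof}
Parts (a) and (b) are Proposition \ref{key} for the pair in Lemma \ref{admissible}, since $\bg_Q$ is the adjoint of $P:X^*\wot X\to\cF$.

In (c), weak$^*$-density of $\eta(A)$ gives $\Theta(\fA)\subseteq M_Q$. So $\bg_Q^{-1}\circ\Theta:\fA\to\cF^*$ is a weak$^*$-continuous c.c.\ map taking $\eta(a)$ to $\eta_Q(a)$. If $\Theta$ is completely isometric, its range is weak$^*$-closed by (D4) and contains $\Gamma_Q(A)$, so it is all of $M_Q$. Then $\bg_Q^{-1}\circ\Theta$ is a surjective complete isometry.
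\end{proof}

In the module language of \cite[Theorem 4.2(a)]{Sto}, part (b) shows that $\mu\cdot x^*=\bg_Q(\mu)x^*$ is a c.c.\ left action of $\cF^*$ on $X^*$, weak$^*$-continuous in $\mu$, that extends the dual action of $A$.

\subsection{The Eberlein space $\cE_Q(A^*)$}

Theorem 4.6 of \cite{Sto} includes a parallel statement about the \emph{Eberlein space} $\cE=\cE_Q(A^*)$, the norm closure of $\cF$ in $A^*$ with the matrix norms of $A^*$.

HLDBAs, their order and their equivalence are defined for Banach spaces by using only $1\times1$ matrices in Section 3. An HLDBA $(\fA,\eta)$ is a \emph{left dual Banach algebra} (LDBA) if $\eta$ maps the unit ball of $A$ onto a weak$^*$-dense subset of the unit ball of $\fA$. By the bipolar theorem, this says that $P_\eta:\fA_*\to A^*$ is isometric. We call an operator HLDBA a \emph{matricial LDBA} if $P_\eta$ is completely isometric; these correspond to the operator left Arens product algebras of \cite{Sto}. We treat both notions, for the reason explained in Section 5.2.

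\begin{thm}[Stokke]\label{eberlein}
Let $Q$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] $\cE$ is an operator left introverted homogeneous subspace of $A^*$, and $(\cE^*,\eta_\cE)$ is a matricial LDBA. The map $\mu\mapsto\bg_Q(\mu|_\cF)$ is a faithful c.c.\ representation of $\cE^*$ and an extension of $\Gamma_Q$.
\item[(b)] If $\Gamma_Q$ has an extension $\Theta$ to an LDBA $(\fA,\eta)$, then $(\cE^*,\eta_\cE)\le(\fA,\eta)$ in the Banach space sense, with equivalence if $\Theta$ is injective. For a matricial LDBA, both conclusions hold in the operator space sense.
\end{itemize}
\end{thm}

\begin{proof}
(a) The right action of $A$ on $A^*$ is c.c.\ by Lemma \ref{transpose}. It preserves $\cF$, and hence $\cE$. By the same lemma, $\sq:\cE^*\times\cE\to A^*$ is c.c. The restriction map $R:\cE^*\to\cF^*$ is weak$^*$-continuous, c.c.\ and injective, and $R\circ\eta_\cE=\eta_Q$. For $\nu\in\cE^*$ and $\phi\in\cF$ we have
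\[
\nu\sq\phi=(R\nu)\sq\phi\in\cF .
\]
By continuity $\nu\sq\cE\subseteq\cE$, so $\cE$ satisfies Definition \ref{introverted}. The same identity gives $R(\mu\sq\nu)=R\mu\sq R\nu$. As $R$ is injective, the product of $\cE^*$ is associative and $\eta_\cE$ is a homomorphism. Both are c.c., by Lemma \ref{transpose} and (D1).

The maps $\mu\mapsto\eta_\cE(a)\sq\mu$ and $\mu\mapsto\mu\sq\nu$ are the adjoints of $\phi\mapsto\phi\cdot a$ and $\phi\mapsto\nu\sq\phi$, so $(\cE^*,\eta_\cE)$ is admissible. Its coefficient map is the inclusion $\cE\subseteq A^*$, so $\eta_\cE(A)$ is weak$^*$-dense and the pair is a matricial LDBA. The stated representation is $\bg_Q\circ R$.

(b) Use $P_\eta$ to regard $\fA_*$ as a closed subspace of $A^*$. This identification is isometric, and completely so in the matricial case. The preadjoint of $\Theta$ is then $P$, because
\[
\pair{\Theta_*v}{a}=\pair{\Theta(\eta(a))}{v}=\pair{\Gamma_Q(a)}{v}=\pair{Pv}{a}.
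\]
Thus $\fA_*$ contains $\cF$, and hence $\cE$. Restriction $\fA\to\cE^*$ is the required map. If $\Theta$ is injective, then $\Theta_*$ has dense range, so $\fA_*=\cE$.
\end{proof}

\subsection{The Banach spaces $\cF_q(A^*)$ and $\cE_q(A^*)$}

Now let $q$ be a contractive right action of an arbitrary Banach algebra $A$ on a Banach space $X$. The spaces $\cF_q(A^*)$ and $\cE_q(A^*)$ are defined as above, using the Banach space projective tensor product $X^*\otimes^\gamma X$.

\begin{thm}[Stokke]\label{banach}
The results of Sections 3, 4.1 and 4.2 hold for $q$, with $B(X^*)$ in place of $CB(X^*)$ and norms in place of matrix norms.
\end{thm}

\begin{proof}
Replace (D3) by the isometric identification $(X^*\otimes^\gamma X)^*=B(X^*)$, which uses the same pairing. The proofs then apply word for word with all matrices of size $1\times1$.
\end{proof}

\section{Examples}

\subsection{Coefficient spaces of representations}

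Let $\pi$ be a contractive representation of a Banach algebra $A$ on a reflexive space $Y$. Take $X=Y^*$ and $x\cdot a=\pi(a)^*x$, so that $\Gamma_q=\pi$. Then $\cF_q(A^*)$ consists of the functionals
\[
a\mapsto\sum_n\pair{\pi(a)y_n}{x_n},\qquad\sum_n\|y_n\|\|x_n\|<\infty .
\]
Theorem \ref{banach} identifies its dual, under the Arens product, with the weak$^*$-closure of $\pi(A)$ in $B(Y)$. For $A=L^1(G)$, unitary representations give Arsac's spaces and their von Neumann algebras. The regular representations on $L^p(G)$, $1<p<\infty$, give the Fig\`a-Talamanca--Herz spaces and the algebras of pseudomeasures. These applications, and others to $LUC$ spaces, are worked out in \cite[Section 5]{Sto}.

\subsection{An LDBA that is not matricial}

The operator space conclusion of Theorem \ref{eberlein}(b) fails if one asks only that $(\fA,\eta)$ be an operator HLDBA with $P_\eta$ isometric. Let $A$ be the algebra of $2\times2$ matrices with
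\[
\|[a_{ij}]\|_A=\max\{\|[a_{ij}]\|,\ \|[a_{ij}^{\,t}]\|\},
\]
where the norms on the right are the usual ones of $M_n(M_2)$ and $t$ is transposition in $M_2$. Since $(ab)^t=b^ta^t$, this is a c.c.\ Banach algebra. Let $X^*$ be the two-dimensional column Hilbert space, so that $CB(X^*)=M_2$ completely isometrically \cite[Theorem 3.4.1]{ER}. Put $\pair{x^*}{x\cdot a}=\pair{ax^*}{x}$. This action is c.c.\ by Lemma \ref{transpose}, and $\Gamma_Q$ is the identity map $A\to M_2$. Hence $M_Q=M_2$ and $\cE^*=A$.

The operator HLDBA $(M_2,\mathrm{id})$ has an isometric coefficient map and a completely isometric extension of $\Gamma_Q$. However, $(\cE^*,\eta_\cE)\le(M_2,\mathrm{id})$ fails in the operator space sense, because $\mathrm{id}:M_2\to A$ is not c.c. Indeed, if $e_{ij}$ are the matrix units, then $\|[e_{ji}]\|=1$ while $\|[e_{ji}]\|_A=\|[e_{ij}]\|=2$.

\end{document}
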